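\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lsca}{\textnormal{$\lambda$-\textsc{SCA}}}
\newcommand{\sca}{\textnormal{\textsc{SCA}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\title{Polynomial Kernels and a Single-Exponential Algorithm\\ for Fault-Tolerant Strong Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of making a digraph $\lambda$-edge-connected by adding at most $k$ prescribed links. Koana and Kumabe gave a single-exponential algorithm and a polynomial kernel for $\lambda=1$. We treat every $\lambda$, with no assumption on the initial connectivity. We give a randomized kernel of size polynomial in $k+\lambda+q$, where $q$ counts the source and sink classes of the relation ``$u$ has $\lambda$ edge-disjoint paths to $v$''. When only the added links can fail, this is a polynomial kernel in $k$ alone, and we also give a deterministic $O^*(2^{O(k)})$-time algorithm. Allowing some links to be immune to failure makes the latter problem W[1]-hard for $\lambda=3$. The kernels rest on a signed sum over permutations that certifies $\lambda$-edge-connectivity while using each edge once, and on a marking rule that preserves the leading terms of all such certificates together.
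\end{abstract}

\section{Introduction}

A directed multigraph $H$ is \emph{$\lambda$-strong} if $d^-_H(X)\ge\lambda$ for every nonempty $X\subsetneq V(H)$, where $d_H^-(X)$ counts the edges entering $X$. Equivalently, $H$ stays strongly connected after any $\lambda-1$ edges fail. In the following problem, the edges of $G$ are \emph{base edges} and the members of $L$ are \emph{links}. Parallel edges and parallel links are allowed, and each link can be selected once.

\begin{center}
\fbox{\parbox{0.93\linewidth}{
\textsc{$\lambda$-Strong Connectivity Augmentation} (\lsca)

\smallskip
\textbf{Input:} A loopless directed multigraph $G$, a set $L$ of links on $V(G)$, weights $w\colon L\to\mathbb Z_{\ge0}$, and integers $\lambda\ge1$ and $k,t\ge0$.

\smallskip
\textbf{Task:} Decide whether some $F\subseteq L$ with $|F|\le k$ and $w(F)\le t$ makes $G+F$ $\lambda$-strong.}}
\end{center}

The case $\lambda=1$ is \textsc{Strong Connectivity Augmentation} (\sca). Klinkby, Misra, and Saurabh~\cite{KMS} proved that it is fixed-parameter tractable in $k$. Koana and Kumabe~\cite{KK} then obtained an $O^*(9^k)$-time algorithm and a polynomial kernel.\footnote{$O^*$ hides factors polynomial in the input length.} For undirected graphs, Korhonen and Thorup~\cite{KT} proved fixed-parameter tractability for every target edge-connectivity. We know of no earlier fixed-parameter algorithm or kernel that raises the connectivity of a digraph by more than one with prescribed links.

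\subsection{Our contributions}

Write $u\Rightarrow v$ if $u=v$ or $G$ has $\lambda$ edge-disjoint $u$-to-$v$ paths. By Menger's theorem this relation is transitive, so it partially orders its equivalence classes. Let $q$ be the number of classes that are minimal or maximal. For $\lambda=1$, these are the source and sink components of $G$.

We call $G$ \emph{safe} if each of its edges occurs with multiplicity at least $\lambda$. Augmenting a safe graph means making it strongly connected so that it survives the failure of any $\lambda-1$ links. Every instance of \sca\ is safe. For safe graphs we may assume $\lambda q\le2k$ (Section~\ref{sec:reduction}).

\paragraph{Reduction.}
Choose a \emph{terminal} from each of the $q$ classes. Following Koana and Kumabe, we use Mader's splitting theorem to represent a solution by a $\lambda$-strong multigraph on the terminals, whose edges stand for trails. For $\lambda=1$, each trail can be replaced by a shortest path. For $\lambda\ge2$ this fails, because the trails compete for links and base edges. We face a disjoint paths problem in which some re-pairings of the endpoints are allowed and others are not. Our first theorem encodes the allowed re-pairings in one polynomial.

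Consider matrices over a field of characteristic zero in which every row and every column is \emph{owned} by an element of a set $Z$. Such a matrix is \emph{deficient} if, for some nonempty $Y\subsetneq Z$, the submatrix with rows owned by $Z\setminus Y$ and columns owned by $Y$ has rank less than $\lambda$.

\begin{theorem}\label{thm:cert}
Let $M$ be a $\lambda$-strong directed multigraph on $Z$. Consider matrices $A$ indexed by $E(M)\times E(M)$, where row $e$ is owned by the tail of $e$ and column $e$ by its head. There are integers $c(\sigma)\ge0$, one for each permutation $\sigma$ of $E(M)$, such that $c(\mathrm{id})>0$ and
\[
\Phi_M(A):=\sum_\sigma \sgn(\sigma)\,c(\sigma)\prod_{e\in E(M)}A_{e,\sigma(e)}
\]
vanishes on every deficient matrix.
\end{theorem}

A product of one minor per cut would also vanish on deficient matrices, but it would pay for a link several times. The point of Theorem~\ref{thm:cert} is that every edge is used once.

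\paragraph{Algorithms and kernels.}
For safe graphs, the trail representation already gives a single-exponential algorithm.

\begin{theorem}\label{thm:alg}
\lsca\ on safe graphs can be solved deterministically in $O^*(2^{O(k)})$ time, with $\lambda$ part of the input.
\end{theorem}

Our main result holds for arbitrary base graphs. We substitute a small matrix of walk-generating functions into $\Phi_M$, so that an optimal solution becomes the leading term. We know neither $M$ nor $\Phi_M$. However, the chain rule expresses every derivative of the resulting polynomial through derivatives of the small matrix, and this suffices to locate the links of the leading term.

Both kernels below run in time polynomial in the input length and the largest weight, and err with probability at most $1/10$. In particular, they run in polynomial time on unweighted instances.

\begin{theorem}\label{thm:kernel}
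\lsca\ admits a randomized kernel with at most $k^2\lambda^2q^4$ links and total size polynomial in $k+\lambda+q$.
\end{theorem}

\begin{theorem}\label{thm:safe}
\lsca\ on safe graphs admits a randomized kernel with $O(k^6)$ vertices and total size polynomial in $k$, with $\lambda$ part of the input. The kernel never turns a no-instance into a yes-instance.
\end{theorem}

Theorem~\ref{thm:kernel} places no bound on the number of base edges that can fail. For example, it applies whenever the edges of multiplicity at least $\lambda$ form a spanning subgraph with few source and sink components, whatever the other edges are. It does not settle the parameter $k$ alone on arbitrary base graphs, since $q$ can be much larger than $k$. We leave that question open.

Finally, it is essential that links have unit capacity. A \emph{safe link} counts as one link but adds $\lambda$ parallel edges.

\begin{theorem}\label{thm:hard}
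If safe links are allowed, then unweighted \lsca\ is \textnormal{W[1]}-hard in $k$, even for $\lambda=3$ and safe acyclic base graphs.
\end{theorem}

\subsection{Related work}

Marx and V\'egh~\cite{MV} gave polynomial kernels for increasing undirected edge-connectivity by one. Single-exponential algorithms are known for that problem~\cite{BFGMRS} and for undirected $2$-vertex-connectivity augmentation~\cite{KK2}. The distinction between safe and unsafe edges comes from flexible graph connectivity~\cite{AHM}. On the approximation side, Hajiaghayi and Yun~\cite{HY} recently obtained a ratio below $2$ for weighted strongly connected spanning subgraphs, which includes \sca\ without the bound $k$.

Several ingredients are borrowed. Balancing vertices with free edges before splitting is the idea of~\cite{KK}. The matroid computation in Theorem~\ref{thm:alg} follows Agrawal, Misra, Panolan, and Saurabh~\cite{AMPS}, who solved the problem without base edges in $2^{O(\lambda n)}$ time. Walk-generating matrices come from network coding~\cite{KM,CLL}. Wahlstr\"om~\cite{Wah} compressed a cycle problem to a small matrix, and Kratsch and Wahlstr\"om~\cite{KW} introduced linear-algebraic marking into kernelization. The differential operator in the proof of Theorem~\ref{thm:cert} is Cayley's $\Omega$-process.

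\paragraph{Organization.}
Section~\ref{sec:reduction} reduces solutions to trails and then to monomials, proving Theorem~\ref{thm:cert} on the way. Section~\ref{sec:app} proves Theorems~\ref{thm:alg}--\ref{thm:hard}. Section~\ref{sec:conc} discusses the remaining case.

\section{Reduction to a polynomial on the terminals}\label{sec:reduction}

Call $F\subseteq L$ \emph{feasible} if $G+F$ is $\lambda$-strong. Let $Z$ contain one vertex from each minimal or maximal class of $\Rightarrow$. It can be found by maximum-flow computations. Every vertex $v$ has terminals $v^-,v^+\in Z$ with $v^-\Rightarrow v\Rightarrow v^+$.

If $q=1$, then $G$ is already $\lambda$-strong, so assume $q\ge2$. We may also assume $k\le|L|$ and $\lambda\le|E(G)|+|L|$. If $G$ is safe, the classes are its strong components. Each source component needs $\lambda$ entering links and each sink component needs $\lambda$ leaving links. For safe graphs we therefore reject unless $\lambda q\le2k$.

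We use three classical theorems; see~\cite{Frank} for a textbook treatment. \emph{Splitting} edges $uv$ and $vu'$ replaces them by $uu'$. \emph{Pinching} a set of edges subdivides each of them once and identifies the new vertices.

\begin{lemma}[Mader~\cite{Mader}]\label{lem:mader}
\textnormal{(a)} Let $H$ be a loopless $\lambda$-strong multigraph with at least three vertices, and let $v$ have equal indegree and outdegree. The edges at $v$ can be split in pairs so that the resulting multigraph on $V(H)\setminus\{v\}$ is $\lambda$-strong.

\textnormal{(b)} Every $\lambda$-strong multigraph can be built from a single vertex by repeatedly adding an edge, possibly a loop, or pinching $\lambda$ edges.
\end{lemma}

\begin{lemma}[Edmonds~\cite{Edmonds}]\label{lem:edmonds}
For every root $r$, a $\lambda$-strong multigraph has $\lambda$ edge-disjoint spanning out-arborescences and $\lambda$ edge-disjoint spanning in-arborescences rooted at $r$.
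\end{lemma}

The union of these $2\lambda$ arborescences is $\lambda$-strong. Fix $r\in Z$, and call such a union on the vertex set $Z$ a \emph{skeleton}. Put $d:=\lambda q$. A skeleton has at most $2d$ edges, and all its indegrees and outdegrees are at most $d$.

\paragraph{Trails.}
Form $G^+$ from $G$ by adding, for every nonterminal $v$, exactly $|E(G)|+|L|$ \emph{auxiliary} copies of each of $v^-v$ and $vv^+$.

\begin{lemma}\label{lem:separate}
If $\emptyset\ne X\subsetneq V(G)$ and $d_G^-(X)<\lambda$, then no auxiliary edge enters $X$, and $\emptyset\ne X\cap Z\ne Z$.
\end{lemma}

\begin{proof}
If $u\Rightarrow v$ and $v\in X$, then $u\in X$, since otherwise $\lambda$ edges would enter $X$. This gives the first assertion. It also shows that $v^-\in X$ for $v\in X$, and $v^+\notin X$ for $v\notin X$.
\end{proof}

\begin{lemma}\label{lem:trails}
A set $F\subseteq L$ is feasible if and only if there are a skeleton $M$ and edge-disjoint trails $(W_m)_{m\in E(M)}$ in $G^++F$ such that $W_m$ runs from the tail of $m$ to its head and has no terminal as an inner vertex.
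\end{lemma}

\begin{proof}
Suppose the trails exist, and let $X$ be a nonempty proper vertex set with $d_G^-(X)<\lambda$. By Lemma~\ref{lem:separate}, at least $\lambda$ edges of $M$ enter $X\cap Z$. Their trails enter $X$ by distinct edges, none of which is auxiliary. Hence $F$ is feasible.

Conversely, let $F$ be feasible. Add auxiliary edges to $G+F$ until each nonterminal has equal indegree and outdegree. Enough copies are available, and each copy affects only one nonterminal. Eliminate the nonterminals one at a time by Lemma~\ref{lem:mader}(a), deleting loops as they appear. The remaining nonterminals stay balanced. We obtain a $\lambda$-strong multigraph on $Z$, whose edges correspond to edge-disjoint trails through nonterminals. By Lemma~\ref{lem:edmonds}, it contains a skeleton.
\end{proof}

\paragraph{The certificate.}
We construct $\Phi_M$ along Mader's construction of $M$.

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
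Use induction along Lemma~\ref{lem:mader}(b). For one vertex without edges, take $\Phi_M=1$; no matrix is deficient in this case. If $M$ arises from $M'$ by adding an edge $e$, take $\Phi_M=A_{e,e}\Phi_{M'}$. This works because deleting a row and a column preserves deficiency.

Now let $M$ arise from $M'$ by pinching $e_1,\dots,e_\lambda$ into a new vertex $z$. The edge $e_i$ becomes an edge $e_i^-$ entering $z$ and an edge $e_i^+$ leaving $z$. Put $E':=E(M')$ and take new labels $N=\{n_1,\dots,n_\lambda\}$. Give the label $e_i$ to the row of $e_i^-$ and the column of $e_i^+$. Give the label $n_i$ to the column of $e_i^-$ and the row of $e_i^+$. The diagonal now corresponds to the permutation $\sigma_0=\prod_i(e_i\ n_i)$ of $E'\cup N$. Relabeling changes all signs by a common factor. It therefore suffices to find a polynomial of the required form with $c(\sigma_0)>0$.

With respect to the partition $(E',N)$, write
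\[
A=\begin{pmatrix}A'&P\\Q&*\end{pmatrix}.
\]
The rows and columns in $E'$ have the same owners as for $M'$, and those in $N$ are owned by $z$. Let $D$ be a $\lambda\times\lambda$ matrix of variables, and define
\[
\Omega:=\sum_{\pi\in S_\lambda}\sgn(\pi)\prod_{i=1}^\lambda\frac{\partial}{\partial D_{i,\pi(i)}},
\qquad
\Phi(A):=(-1)^\lambda\,\Omega\,\Phi_{M'}(A'+PDQ)\Big|_{D=0}.
\]

\emph{Signs.} Let $c'$ denote the coefficients of $\Phi_{M'}$. Every monomial of $\Phi_{M'}(A'+PDQ)$ is a product of affine functions of $D$, and the $\lambda$ derivatives must act on distinct factors. Thus $\Phi(A)$ is the sum of the terms
\[
(-1)^\lambda\sgn(\tau)\sgn(\pi)\,c'(\tau)
\prod_{i=1}^\lambda P_{\iota(i),i}\,Q_{\pi(i),\tau(\iota(i))}
\prod_{e\in E'\setminus\iota([\lambda])}A'_{e,\tau(e)}
\]
over all permutations $\tau$ of $E'$, all $\pi\in S_\lambda$, and all injections $\iota\colon[\lambda]\to E'$.

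Let $\pi$ act on $N$, and put $\kappa=\prod_i(\iota(i)\ n_i)$. The product of entries in the displayed term is the monomial of $\sigma=\tau\circ\kappa\circ\pi^{-1}$. Indeed, $\sigma$ maps $\iota(i)$ to $n_i$, maps $n_{\pi(i)}$ to $\tau(\iota(i))$, and agrees with $\tau$ elsewhere. Moreover, $\sgn(\sigma)=(-1)^\lambda\sgn(\tau)\sgn(\pi)$. The term therefore contributes $c'(\tau)\ge0$ to $c(\sigma)$. Taking $\tau$ and $\pi$ to be identities and $\iota(i)=e_i$ gives $c(\sigma_0)\ge c'(\mathrm{id})>0$.

\emph{Vanishing.} Suppose $Y$ witnesses that $A$ is deficient.

If $Y=\{z\}$, then $P$ has rank less than $\lambda$, so $P=Pg$ for a singular $\lambda\times\lambda$ matrix $g$. For every polynomial $h$, the chain rule gives
\[
\Omega\,h(gD)\big|_{D=0}=\det(g)\cdot\Omega\,h(D)\big|_{D=0}.
\]
Hence $\Phi(A)=\det(g)\Phi(A)=0$. The case $Y=Z\setminus\{z\}$ is symmetric, with $Q=gQ$.

Otherwise $Y'=Y\setminus\{z\}$ is a nonempty proper subset of $V(M')$. Consider the submatrix of $A'+PDQ$ with rows owned by $V(M')\setminus Y'$ and columns owned by $Y'$. If $z\in Y$, its columns are linear combinations of the columns of the submatrix of $A$ defined by $Y$. If $z\notin Y$, the same holds for its rows. Its rank is thus less than $\lambda$ for every $D$. By induction, $\Phi_{M'}(A'+PDQ)$ is identically zero, and so $\Phi(A)=0$.
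\end{proof}

\paragraph{The walk matrix.}
Let $\mathcal A=E(G^+)\cup L$. Each terminal $z$ owns $d$ \emph{ports} $(z,1),\dots,(z,d)$. Define three matrices whose entries are distinct variables in the following positions and zero elsewhere:
\begin{itemize}
\item $\alpha_{p,e}$, for a port $p$ and an edge $e\in\mathcal A$ leaving its owner;
\item $\beta_{e,p}$, for a port $p$ and an edge $e\in\mathcal A$ entering its owner;
\item $\gamma_{e,f}$, for $e,f\in\mathcal A$ such that the head of $e$ is a nonterminal and equals the tail of $f$.
\end{itemize}
Introduce a variable $x_e$ for each link $e$. Let $\Xi_0$ and $\Xi_1$ be diagonal matrices indexed by $\mathcal A$. The first has entry $1$ on $E(G^+)$ and $0$ on $L$. The second has entry $0$ on $E(G^+)$ and $x_e$ at each link $e$. With $\Xi=\Xi_0+\Xi_1$, set
\[
T:=\alpha\,\Xi\,(I-\gamma\Xi)^{-1}\beta=\sum_{j\ge0}\alpha\,\Xi\,(\gamma\Xi)^j\beta .
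\]
This is a $qd\times qd$ matrix of formal power series. Its $(p,p')$ entry sums over the walks from the owner of $p$ to the owner of $p'$ whose inner vertices are nonterminals.

We regard $T$ as a power series in the link variables. Put $R=(I-\gamma\Xi_0)^{-1}$ and $\Delta=\det(I-\gamma\Xi_0)$. The homogeneous parts of $T$ are $T_0=\alpha\Xi_0R\beta$ and
\begin{equation}\label{eq:parts}
T_j=\alpha\bigl(\Xi_0(R\gamma\Xi_1)^j+\Xi_1(R\gamma\Xi_1)^{j-1}\bigr)R\beta\qquad(j\ge1).
\end{equation}
In particular, $\Delta^{j+1}T_j$ has polynomial entries of degree at most $(j+1)|\mathcal A|+2$ in $\alpha,\beta,\gamma$. Write $x^F=\prod_{e\in F}x_e$. The \emph{support} of a monomial is the set of links whose variables occur in it.

\begin{lemma}\label{lem:monomial}
Let $F$ be an inclusion-minimal feasible set. There is a homogeneous integer polynomial $\Phi$ of degree at most $2d$ in the entries of $T$ such that:
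\begin{enumerate}
\item[\textnormal{(i)}] the coefficient of $x^F$ in $\Phi(T)$ is a nonzero rational function of $\alpha,\beta,\gamma$;
\item[\textnormal{(ii)}] every monomial in the link variables with a nonzero coefficient in $\Phi(T)$ has feasible support.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M$ and the trails $W_m$ from Lemma~\ref{lem:trails}. The links on these trails form a feasible set by the same lemma, so every link of $F$ occurs on them exactly once. All degrees of $M$ are at most $d$. We can therefore assign to the edges $m$ distinct rows $p_m$ of $T$ owned by their tails, and distinct columns $p'_m$ owned by their heads. Let $\Phi$ be $\Phi_M$ applied to the corresponding submatrix.

For (i), and for each trail $W_m=(e_1,\dots,e_\ell)$, set $\alpha_{p_m,e_1}$, $\beta_{e_\ell,p'_m}$, and all $\gamma_{e_i,e_{i+1}}$ to one. Set the other entries of $\alpha,\beta,\gamma$ to zero. The trails are edge-disjoint, so $\gamma\Xi_0$ is nilpotent and $\Delta=1$. The specialization is thus well defined. It makes the chosen submatrix diagonal, with entries $x^{F\cap W_m}$. Hence $\Phi(T)$ specializes to $c(\mathrm{id})x^F\ne0$.

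For (ii), let $F'$ be infeasible, and set $x_e=0$ for all $e\in L\setminus F'$. Choose a nonempty proper vertex set $X$ with $d^-_{G+F'}(X)<\lambda$. By Lemma~\ref{lem:separate}, $Y=X\cap Z$ is a nonempty proper subset of $Z$, and fewer than $\lambda$ edges of $G^++F'$ enter $X$. Group the walks from $Z\setminus Y$ to $Y$ by their first edge entering $X$. Within a group, the part before this edge and the part after it can be chosen independently. Each group therefore contributes a matrix of rank at most one. So $T$ is deficient, and $\Phi(T)=0$ by Theorem~\ref{thm:cert}. Thus no monomial of $\Phi(T)$ has its support inside $F'$.
\end{proof}

\section{A single-exponential algorithm and polynomial kernels}\label{sec:app}

\subsection{Single-exponential algorithm}

Consider a matroid of rank $\rho$ represented over $\mathbb F_2$, and a weighted family $\mathcal F$ of independent sets of size $p$. A subfamily \emph{represents} $\mathcal F$ if, whenever a set $Y$ is completed to a basis by a member of $\mathcal F$ disjoint from it, some member of the subfamily of no larger weight does so too. A representing subfamily of size at most $\binom\rho p$ can be computed deterministically in $O^*(2^{O(\rho)}|\mathcal F|)$ time~\cite{FLPS}.

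\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Recall that $\lambda q\le2k$. In $O^*(2^{O(k)})$ time, construct a family of colorings $L\to[k]$ such that every set of at most $k$ links is colored injectively by some member~\cite{NSS}.

Fix a coloring. For distinct $u,v\in Z$ and $C\subseteq[k]$, let $\omega(u,v,C)$ be the minimum weight of a $u$-to-$v$ walk in $G+L$ whose links have each color of $C$ exactly once and no other color. These values are shortest-path distances in a digraph on $V(G)\times2^{[k]}$.

We claim that the answer is yes if and only if, for some coloring, there are a skeleton $M$ and pairwise disjoint color sets $(C_m)_{m\in E(M)}$ with $\sum_{m=uv}\omega(u,v,C_m)\le t$. For necessity, apply Lemma~\ref{lem:trails} and replace each auxiliary edge by a path in $G$. For sufficiency, take walks attaining these values. They use distinct links, at most $k$ in total. Since $G$ is safe, a nonempty proper set $X$ with $d_G^-(X)<\lambda$ has no entering base edge. By Lemma~\ref{lem:separate}, at least $\lambda$ of the walks enter $X$, and they do so by distinct links.

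To find the cheapest skeleton, form a direct sum of matroids. For each of its $2\lambda$ arborescences, take the graphic matroid on the ordered pairs of distinct terminals and the free matroid on $Z\setminus\{r\}$. Add the free matroid on $[k]$. The sum is binary and has rank $\rho=4\lambda(q-1)+k\le9k$.

A \emph{piece} is specified by $u,v,C$ with $\omega(u,v,C)<\infty$, and by indices $i,j\in\{0,\dots,\lambda\}$ that are not both zero. It has weight $\omega(u,v,C)$ and contains the colors in $C$. If $i>0$, we require $v\ne r$, and the piece also contains $uv$ and $v$ in the two summands of the $i$th out-arborescence. If $j>0$, we require $u\ne r$, and it contains $uv$ and $u$ in the two summands of the $j$th in-arborescence. Each single color is a further piece of weight zero.

A spanning tree in which each vertex other than $r$ is the head of one edge is an out-arborescence, and symmetrically for tails. Hence disjoint pieces whose union is a basis describe exactly the skeletons with disjoint color sets, with the same weight.

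Set $\mathcal F_0=\{\emptyset\}$. For $p=1,\dots,\rho$, form all independent sets of size $p$ that are disjoint unions of a piece and a member of an earlier family. Give each such set the least total weight with which it arises, and let $\mathcal F_p$ be a representing subfamily. Add the pieces of an optimal solution one at a time. After each addition, the current union can be exchanged for a member of the appropriate $\mathcal F_p$, of no larger weight, that the remaining pieces still complete to a basis. Thus $\mathcal F_\rho$ contains an optimum. There are $2^{O(k)}$ pieces, which gives the running time.
\end{proof}

\subsection{Polynomial kernels}

We first reduce the number of links, then the base graph, and finally the weights. For $f\in\mathbb Q(z)$, let $\ord f$ be its order of vanishing at $z=0$, with $\ord0=\infty$. Let $\mathcal O$ be the ring of all $f$ with $\ord f\ge0$.

\begin{lemma}\label{lem:basis}
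Given a finite family of vectors in $\mathbb Q[z]^N$, one can select at most $N$ of them such that every given vector is an $\mathcal O$-linear combination of the selected ones. The time is polynomial in the input length and the largest degree.
\end{lemma}

\begin{proof}
Perform Gaussian elimination, always pivoting on a nonzero entry of minimum order among the unselected vectors. Select the vector containing the pivot, and subtract multiples of it to clear that coordinate in the other unselected vectors. The choice of pivot puts every multiplier in $\mathcal O$. After at most $N$ steps, all unselected vectors are zero. Every intermediate entry is a quotient of minors of the input, so it has polynomial degree and bit length.
\end{proof}

\paragraph{Construction.}
The following procedure marks a set $K\subseteq L$.
\begin{enumerate}
\item Choose $\eta(e)\in[100|L|]$ uniformly and independently for each link. Put
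\[
w'(e)=(100k|L|+1)\,w(e)+\eta(e).
\]
\item Put $\Theta=(k+2d+1)(|\mathcal A|+2)$. Replace the variables in $\alpha,\beta,\gamma$ by independent uniform elements of $[100\Theta]$. If $\Delta=0$, return $K=\emptyset$.
\item For each link $e$, list the entries of the matrices $x_e\,\partial T_j/\partial x_e$ for $1\le j\le k$, and substitute $x_f=z^{w'(f)}$ for every link $f$. This gives a vector $\nu_e\in\mathbb Q[z]^N$, where $N=k(qd)^2$.
\item For $i=1,\dots,k$, apply Lemma~\ref{lem:basis} to the vectors of the links outside $B_1\cup\dots\cup B_{i-1}$, and let $B_i$ be the selected links. Return $K=B_1\cup\dots\cup B_k$.
\end{enumerate}
We have $|K|\le kN=k^2\lambda^2q^4$. The vectors $\nu_e$ are obtained from \eqref{eq:parts} by the product rule, and their degrees are at most $k\max_e w'(e)$. The procedure therefore runs in time polynomial in the input length and the largest weight. It uses neither a skeleton nor the polynomial $\Phi$.

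\begin{lemma}\label{lem:mark}
If a feasible set of size at most $k$ exists, then with probability at least $0.98$ the set $K$ contains one of minimum weight.
\end{lemma}

\begin{proof}
Consider the feasible sets of size at most $k$ that have minimum weight $w$. By the isolation lemma~\cite{MVV}, with probability at least $0.99$ exactly one of them, say $F$, minimizes $\eta$. Condition on a choice of $\eta$ for which this happens. Then $F$ is the unique minimizer of $w'$ among all feasible sets of size at most $k$. Since $w'$ is positive, $F$ is inclusion-minimal. Let $\Phi$ be given by Lemma~\ref{lem:monomial}.

Multiplying the coefficient of $x^F$ in $\Phi(T)$ by $\Delta^{k+2d+1}$ gives a nonzero polynomial in $\alpha,\beta,\gamma$. It is divisible by $\Delta$ and has degree at most $\Theta$. By the Schwartz--Zippel lemma, with probability at least $0.99$ both $\Delta$ and this coefficient are nonzero after Step~2. Assume that they are.

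Let $g\in\mathbb Q[x]$ be the homogeneous part of $\Phi(T)$ of degree $|F|$ in the link variables. By Lemma~\ref{lem:monomial}(ii), each monomial of $g$ has a feasible support of size at most $k$. Consequently, $x^F$ is the unique monomial of $g$ of minimum $w'$-weight. After the substitution $x_f=z^{w'(f)}$, we obtain
\begin{equation}\label{eq:order}
\ord\Bigl(x_e\frac{\partial g}{\partial x_e}\Bigr)=w'(F)\ \text{ for }e\in F,
\qquad
\ord\Bigl(x_e\frac{\partial g}{\partial x_e}\Bigr)>w'(F)\ \text{ for }e\notin F.
\end{equation}

On the other hand, $g$ is a polynomial in the entries of $T_0,\dots,T_k$, and $T_0$ does not depend on the link variables. By the chain rule, there is a single $\mathbb Q(z)$-linear functional $\phi$ such that, after the substitution,
\[
x_e\frac{\partial g}{\partial x_e}=\phi(\nu_e)\qquad\text{for every }e\in L.
\]

Suppose that $e\in F\setminus K$. For each $i$, the vector $\nu_e$ is an $\mathcal O$-linear combination of the vectors $\nu_f$ with $f\in B_i$. Hence some $f\in B_i$ satisfies $\ord\phi(\nu_f)\le\ord\phi(\nu_e)=w'(F)$, and \eqref{eq:order} gives $f\in F$. Thus $F$ meets each of the disjoint sets $B_1,\dots,B_k$ and also contains $e$. This contradicts $|F|\le k$.
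\end{proof}

To shrink the base graph, we use the following theorem.

\begin{lemma}[Kratsch and Wahlstr\"om~\cite{KW}]\label{lem:cover}
Let $S$ and $S'$ be vertex sets of a digraph. In randomized polynomial time, with failure probability at most $0.01$, one can find $O(|S|^2|S'|)$ vertices that contain a minimum $(A,B)$-vertex cut for every $A\subseteq S$ and $B\subseteq S'$. The cuts may intersect $S\cup S'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Replace $L$ by $K$, as justified by Lemma~\ref{lem:mark}. Let $V_0$ consist of $Z$ and the endpoints of $K$. For nonempty $Y\subsetneq V_0$, put
\[
b(Y)=\min\{d^-_{G^+}(X):X\cap V_0=Y\}.
\]

Take the line digraph of $G^+$. For each $v\in V_0$, add $\lambda$ source nodes with edges to the edges leaving $v$, and $\lambda$ sink nodes with edges from the edges entering $v$. Apply Lemma~\ref{lem:cover} to the source and sink nodes. Let $E'$ be the edges of $G^+$ in its output, so $|E'|=O(\lambda^3|V_0|^3)$.

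Suppose $b(Y)<\lambda$. A minimum cut between the sources of $V_0\setminus Y$ and the sinks of $Y$ has size at most $b(Y)$. It contains no source or sink node, because these come in groups of $\lambda$ twins. So the output contains such a cut $C\subseteq E'$. Let $X_Y$ be the set of vertices that reach $Y$ in $G^+-C$. Then $X_Y\cap V_0=Y$, and $X_Y$ is entered by at most $b(Y)$ edges of $G^+$, all in $E'$.

Let $V'$ consist of $V_0$ and the endpoints of $E'$. Define $G'$ on $V'$ by taking $E'$ and adding $\lambda$ new copies of $uv$ whenever $u,v\in V'$ are distinct and $G^+-E'$ has a $u$-to-$v$ path. We show that, for every $F\subseteq K$, the graph $G'+F$ is $\lambda$-strong if and only if $G+F$ is.

Suppose that $d^-_{G+F}(X)<\lambda$ for a nonempty proper set $X$. By Lemma~\ref{lem:separate}, $Y=X\cap V_0$ is nonempty and proper, and $b(Y)\le d_G^-(X)$. No new edge of $G'$ enters $X_Y\cap V'$. This set is entered by the same links of $F$ as $X$, so its indegree in $G'+F$ is less than $\lambda$.

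Conversely, suppose that $d^-_{G'+F}(X')<\lambda$ for a nonempty proper $X'\subset V'$. Then no new edge enters $X'$. Let $X$ be the set of vertices that reach $X'$ in $G^+-E'$. We have $X\cap V'=X'$, and every edge of $G^+$ entering $X$ lies in $E'$ and enters $X'$. Hence $d^-_{G+F}(X)<\lambda$.

For each nonterminal $v\in V'$, either all auxiliary copies of $v^-v$ lie in $E'$, or $G'$ has $\lambda$ new copies of this edge. The same holds for $vv^+$. Thus every minimal or maximal class of $G'$ meets $Z$, and $q$ does not increase.

It remains to compress the weights. Given $\xi\in\mathbb Z^m$ and an integer $h\ge1$, the algorithm of Frank and Tardos~\cite{FT} computes in polynomial time a vector $\bar\xi\in\mathbb Z^m$, with entries of bit length polynomial in $m$ and $\log h$, such that $\xi\cdot y$ and $\bar\xi\cdot y$ have the same sign for all integer $y$ with $\|y\|_1\le h$. As in~\cite{KK}, apply it to $\xi=(w|_K,t)$ with $h=k+1$. This preserves nonnegativity and every comparison $w(F)\le t$ with $|F|\le k$. The resulting instance has size polynomial in $k+\lambda+q$, and the total error probability is at most $0.03$.
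\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:safe}]
Since $\lambda q\le2k$, we have $|K|\le k^2\lambda^2q^4=O(k^6)$. The graph $G^+$ is safe, so $b(Y)<\lambda$ implies $b(Y)=0$. We can therefore run the preceding proof with $E'=\emptyset$ and without Lemma~\ref{lem:cover}. The graph $G'$ is safe and has at most $q+2|K|$ vertices. Randomness is used only to delete links, so a no-instance remains a no-instance.
\end{proof}

\subsection{Hardness with safe links}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Binary constraint satisfaction is W[1]-hard in the number of variables on every recursively enumerable class of constraint graphs of unbounded treewidth~\cite{GSS}. We use simple cubic bipartite constraint graphs. Let the two sides have $n$ variables each, with pairwise disjoint nonempty domains $U_1,\dots,U_n$ and $V_1,\dots,V_n$.

The vertices of $G$ are the domain elements, a vertex $h$, and vertices $a_i,b_i$ for $i\in[n]$. For $u\in U_i$, add the base edges $hu$ and $ua_i$, and a safe link $a_iu$. For $v\in V_j$, add the base edges $b_jv$ and $vh$, and a safe link $vb_j$. Every base edge has multiplicity three, and $G$ is acyclic. For every constraint and every pair $(u,v)\in U_i\times V_j$ satisfying it, add an ordinary link $uv$. Set $k=5n$.

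Given a satisfying assignment $(u_i),(v_j)$, select the links $a_iu_i$, the links $v_jb_j$, and the $3n$ links $u_iv_j$ corresponding to constraints. Then $h$ has three edge-disjoint paths to each $v_j$, and each $u_i$ has three edge-disjoint paths to $h$. Together with the base edges and safe links, this gives three edge-disjoint paths in both directions between $h$ and every other vertex.

Conversely, a solution contains a safe link leaving each $a_i$ and a safe link entering each $b_j$. Consider the set consisting of $a_i$ and the heads of its selected safe links. No base edge or selected safe link leaves this set, so at least three selected ordinary links do. These links are distinct for different $i$. The budget therefore forces exactly one safe link $a_iu_i$ for each $i$, exactly one safe link $v_jb_j$ for each $j$, and exactly $3n$ ordinary links, all leaving the vertices $u_i$. By symmetry, they all enter the vertices $v_j$. At most one such link exists for each of the $3n$ constraints, so every constraint is satisfied.
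\end{proof}

\section{Conclusion}\label{sec:conc}

Single-exponential time and polynomial kernelization extend from strong connectivity to any number of link failures. The kernel also tolerates failing base edges, provided that the relation $\Rightarrow$ has few minimal and maximal classes.

The main open question is whether \lsca\ is fixed-parameter tractable in $k$ on every base graph. Our dependence on $q$ originates in Lemma~\ref{lem:trails}, where each nonterminal is balanced by free edges to or from a single terminal. This is impossible when the $\lambda$ paths at a vertex must be divided among several terminals, as on a long bidirected path with $\lambda=2$. Theorem~\ref{thm:cert} holds for every $\lambda$-strong multigraph, and the proof of Lemma~\ref{lem:mark} uses only the two properties in Lemma~\ref{lem:monomial}. A matrix of size polynomial in $k$ with those properties, computable as in \eqref{eq:parts}, would therefore answer the question.

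\end{document}
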